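\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Ex{\mathbf{E}}
\def\Pb{\mathbf{P}}
\def\Qb{\mathbf{Q}}
\def\RR{\mathbb{R}}
\def\II{\mathbb{I}}
\def\JJ{\mathbb{J}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\vt{\vartheta}
\def\eps{\varepsilon}
\def\tr{\mathop{\rm tr}\nolimits}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{On the Exact Minimax Regret of Adaptive Control for Partially Observed Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotics of the minimax regret in the linear quadratic Gaussian control of an unknown, partially observed system. Near almost every system with $d$ inputs it is $(2+o(1))\,d\sqrt{\kappa T}$, where $\kappa$ is the value of an explicit design problem in the frequency domain. The constant is positive as soon as the Kalman gain is nonzero, which excludes logarithmic regret. The efficient policy knows only the costs, the order and the horizon. It obtains a preliminary estimator on a learning interval of negligible length and corrects it by one scoring step. We also show that every policy which does not know the horizon loses a factor of at least $3/(2\sqrt2)$.
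\end{abstract}

\section{Introduction}

We study the control of the partially observed linear system
\begin{equation}
\label{lqg}
x_{t+1}=Ax_t+Bu_t+w_t,\qquad y_t=Cx_t+w'_t,\qquad t\ge0,
\end{equation}
whose matrices are unknown. Here $x_t\in\RR^n$ is hidden, $u_t\in\RR^d$ is the input, $y_t\in\RR^p$ is the output, and $w,w'$ are independent Gaussian white noises. If $x_0$ has the steady-state law of the Kalman prediction error, then
\begin{equation}
\label{model}
z_{t+1}=Az_t+Bu_t+Le_t,\qquad y_t=Cz_t+e_t,\qquad z_0=0,
\end{equation}
where the innovations $e_t$ are i.i.d.\ $\cN(0,\Sigma)$, $L$ is the Kalman gain and $F=A-LC$ is stable. We take \eqref{model} as the model and $\vt=(F,B,L,C,\Sigma)$ as the unknown parameter.

A \emph{policy} $\pi$ chooses $u_t$, possibly at random, from $y_0,u_0,\dots,u_{t-1},y_t$. For given matrices $Q,R>0$ its \emph{regret} is
$$
\cR_T(\pi,\vt)=\Ex_\vt^\pi\sum_{t<T}\left(y_t^*Qy_t+u_t^*Ru_t\right)-TJ(\vt),
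$$
where $J(\vt)$ is the optimal average cost for known $\vt$ and $*$ denotes the (conjugate) transpose. The problem is to find the least regret which can be guaranteed near a given system.

For minimum variance control the regret is logarithmic \cite{Lai}. With a penalty on the input, the optimal feedback does not in general identify the system \cite{Pol}, \cite{vS}. If the state is observed, the order of the regret is then $\sqrt T$ \cite{AS}, \cite{SF}, \cite{WJ22}, and the exact asymptotics of one particular policy is given in \cite{WJ21}.

Less is known under partial observation. Upper bounds of order $\sqrt T$, up to logarithms, are proved in \cite{SSH} and \cite{Ath}. Polylogarithmic regret is obtained in \cite{Lale} under a condition of persistent excitation. Ziemann and Sandberg \cite{ZS} point out that it is not known when the optimal controller satisfies this condition, and they prove a lower bound of order $\sqrt T$ for a particular class of systems. Liu \cite{Liu1}, \cite{Liu2} has recently determined the order in $T$ of the minimax regret for structured families, with observed and with hidden state. Sharp constants in the trade-off between probing and identification are the subject of the recent preprint \cite{IE}. The survey \cite{TZMP} poses the open problem of finding upper and lower bounds for partially observed systems which agree up to a universal factor, that is, which have the same dependence on the system. To our knowledge such bounds have not been obtained.

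We solve this problem with the factor one. We show that for almost every $\vt_0$
\begin{equation}
\label{main}
\lim_{\nu\to0}\lim_{T\to\infty}\ \inf_\pi\sup_{|\vt-\vt_0|\le\nu}
\frac{\cR_T(\pi,\vt)}{\sqrt T}=2d\sqrt{\kappa(\vt_0)},
\end{equation}
where
\begin{equation}
\label{kappa}
\kappa=\inf_\mu\tr\left(PZP\,\Omega_\mu^{-1}\right),\qquad
\Omega_\mu={\rm Re}\int G(\omega)^*G(\omega)\,\mu({\rm d}\omega),
\end{equation}
and $G(\omega)=\Sigma^{-1/2}C(e^{i\omega}I-F)^{-1}$. Here $P$ solves the control Riccati equation, $Z$ is the stationary covariance of $z_t$ under the optimal control, and $\mu$ runs over the probability measures on the circle with $\Omega_\mu>0$. The measure $\mu$ is the spectrum of the probing signal. The lower bound in \eqref{main} has no exceptional set, and $\kappa>0$ whenever $L\ne0$. So polylogarithmic expected regret with respect to the optimal controller is impossible on any neighbourhood of any such system.

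The efficient policy rests on the multi-step construction of Kutoyants \cite{Kut}, which develops the one-step estimator of Le Cam \cite{LC} (see also \cite{KU}). In \cite{Kut} a slow estimator of the drift of a diffusion is computed on a learning interval $[0,T^\delta]$, and scoring steps on the later observations make it efficient. One step raises the rate from $T^{\delta/2}$ to $T^{\gamma/2}$ if
\begin{equation}
\label{exps}
\tfrac14<\delta<\tfrac12,\qquad \tfrac12<\gamma<2\delta .
\end{equation}
These inequalities are exactly what the control problem requires. Since $\delta<1/2$, learning costs $o(\sqrt T)$. We then probe the system weakly for a time $T^\gamma$. Since $\gamma>1/2$, the parameters which the optimal feedback does identify become known with error $o(T^{-1/4})$. Since $\gamma<2\delta$, one scoring step replaces the maximization of the non-concave likelihood.

Three further ideas in the policy come from elsewhere. Exploration at the beginning of a known horizon is advocated in \cite{CHB}. The design of experiments for a control objective is studied in \cite{GL} and \cite{WSJ}. Stabilization by a few large inputs is used in \cite{CH}.

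Our lower bound uses an output-feedback version of the indistinguishable perturbations of \cite{Pol}, \cite{SF}, and, as in \cite{ZS}, it bounds information by regret. To get the exact constant we separate the part of the input which is a constant change of feedback. This part costs regret, but it carries no information once a suitable nuisance parameter is introduced.

\section{Auxiliary results}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $|x|_Q^2=\tr(x^*Qx)$. A matrix is stable if its spectral radius is less than one. A dot denotes the derivative in $(F,B,L,C)$, and $\rho\in(0,1)$ is a generic constant.

\emph{Regularity conditions.} The matrix $F$ is stable, $\Sigma>0$, the pair $(C,F)$ is observable, and the pair $(A,B)$ is stabilizable, where $A=F+LC$. We denote by $\Theta$ the open set of such $\vt$.

We use the following standard facts \cite{LR}. If $(A,B)$ is stabilizable and $(C,A)$ is detectable, the Riccati equation
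$$
P=C^*QC+A^*PUA,\qquad U=I-BM^{-1}B^*P,\qquad M=R+B^*PB
$$
has a unique solution $P\ge0$. It is real analytic in $(A,B,C)$, the matrix $UA$ is stable, and the Riccati iterates $P_k$ started from $P_0=0$ increase to $P$. On $\Theta$ we have $P>0$. Note that $U^{-1}=I+BR^{-1}B^*P$. Put
$$
Z=UAZ(UA)^*+UL\Sigma(UL)^*,\qquad W=PZP,
$$
and $J=\tr(Q\Sigma)+\tr(L^*PUL\Sigma)$. Then $W\neq0$, and hence $\kappa>0$, if and only if $L\ne0$.

Let $\Theta_+=\{\vt\in\Theta:Z>0\}$. This set is open and $\Theta\setminus\Theta_+$ has Lebesgue measure zero. Indeed, the stabilizable and detectable triples form a connected open set, as is seen by scaling $A$ to zero. The function $\det Z$ is analytic in $(A,B,C,L,\Sigma)$, and it is nonzero when $B=0$, $A$ is stable and $(A,L)$ is controllable.

For every $\vt\in\Theta$, true or not, define the following functions of the data, with $z_0(\vt)=0$:
\begin{align*}
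z_{t+1}(\vt)&=Fz_t(\vt)+Bu_t+Ly_t,& m_t(\vt)&=Cz_t(\vt),\\
\xi_t(\vt)&=M^{-1/2}\left(Ru_t+B^*Pz_{t+1}(\vt)\right),& e_t(\vt)&=y_t-m_t(\vt).
\end{align*}
At the true value, $z_t$ and $e_t$ are those of \eqref{model}. Solving for $u_t$ gives, for every $\vt$,
\begin{equation}
\label{loop}
\begin{aligned}
u_t&=-M^{-1}B^*P(Az_t+Le_t)+M^{-1/2}\xi_t,\\
z_{t+1}&=U(Az_t+Le_t)+BM^{-1/2}\xi_t .
\end{aligned}
\end{equation}
Thus prescribing $\xi_t(\vt)$ is a way of choosing $u_t$, and $\xi_t(\vt)=0$ is the optimal controller for $\vt$. A change of basis $(F,B,L,C)\mapsto(SFS^{-1},SB,SL,CS^{-1})$ does not change $m_t$, $\xi_t$ or $\tr(W\Omega_\mu^{-1})$.

\begin{lemma}
\label{L1}
Let $\cD_t(\pi,\vt)=\Ex^\pi_\vt\sum_{j<t}|\xi_j(\vt)|^2$. For every compact subset of $\Theta$ there are $\eps_k\to0$ such that, uniformly on this set, in $\pi$ and in $1\le k\le T$,
$$
\cR_T\le\cD_T,\qquad (1-\eps_k)\,\cD_{T-k}\le\cR_T+O(k).
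$$
\end{lemma}

\noindent{\bf Proof.} If $\cR_T$ or $\cD_T$ is finite, all the variables below are square integrable. Completing the square gives
$$
|u_t|_R^2+|z_{t+1}|_P^2=|\xi_t|^2+|Az_t+Le_t|^2_{PU}.
$$
Hence the expected cost of the first $t$ steps is $\cD_t+tJ-\Ex|z_t|_P^2$, which proves the first inequality. The same calculation with the iterates $P_j$ shows that the last $k$ steps cost at least $\Ex|z_{T-k}|^2_{P_k}$. Therefore
$$
\cR_T\ge\cD_{T-k}-kJ-|P-P_k|\,\Ex|z_{T-k}|^2 .
$$
By \eqref{loop}, $\Ex|z_t|^2\lesssim1+\cD_t$. By Dini's theorem, $P_k\to P$ uniformly on compacts. \qed

We now introduce the least favourable family. For $X\in\RR^{n\times n}$ and $D\in\RR^{n\times d}$ put
\begin{equation}
\label{family}
\vt^{X,D}=\left(EF,\ EB+DM^{-1/2}R,\ EL,\ C,\ \Sigma\right),
\end{equation}
where $E=I+X+DM^{-1/2}B^*P$.

\begin{lemma}
\label{L2}
Let primes refer to $\vt^{X,D}$, with $X$ and $D$ small. For any data,
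\begin{equation}
\label{dz}
z'_{t+1}-z_{t+1}=F'(z'_t-z_t)+Xz_{t+1}+D\xi_t ,
\end{equation}
and, uniformly for $\vt$ in a compact subset of $\Theta$,
\begin{align}
\left|\xi'_t-\xi_t-D^*Pz_{t+1}\right|&\lesssim(|X|+|D|^2)\,|z_{t+1}|+(|X|+|D|)\,|\xi_t|\nonumber\\
&\quad+|z'_{t+1}-z_{t+1}|.\label{dxi}
\end{align}
\end{lemma}

\noindent{\bf Proof.} We have $z'_{t+1}=F'(z_t'-z_t)+Ez_{t+1}+DM^{-1/2}Ru_t$, which is \eqref{dz}. Further, $A'=EA$ and $B'=B+XB+DM^{1/2}$. For fixed $C$, the differential of the Riccati equation is
$$
{\rm d}P=(UA)^*\,{\rm d}P\;UA+Y^*PUA+(PUA)^*Y,\qquad Y={\rm d}A-{\rm d}B\,M^{-1}B^*PA .
$$
In the direction $D$ we have ${\rm d}A=DM^{-1/2}B^*PA$ and ${\rm d}B=DM^{1/2}$. So $Y=0$ and ${\rm d}P=0$. Consequently
$$
B'^*P'=B^*P+M^{1/2}D^*P+O(|X|+|D|^2),\qquad M'=M+O(|X|+|D|).
$$
Substitution in the definition of $\xi'_t$ gives \eqref{dxi}. \qed

Let ${\sf n}(D)=\vt^{0,D}-\vt$, which is linear in $D$. Differentiation of \eqref{dz} and \eqref{dxi} gives
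\begin{equation}
\label{der}
\begin{aligned}
\dot z_t\,{\sf n}(D)&=\sum_{j<t}F^{t-1-j}D\xi_j,\\
\dot\xi_t\,{\sf n}(D)&=D^*Pz_{t+1}+O\Big(|D|\sum_{j\le t}\rho^{t-j}|\xi_j|\Big).
\end{aligned}
\end{equation}
Let ${\sf s}(S)=(SF-FS,SB,SL,-CS)$ be an infinitesimal change of basis. Then $\dot z_t\,{\sf s}(S)=Sz_t$, while $\dot m_t\,{\sf s}(S)=0$ and $\dot\xi_t\,{\sf s}(S)=0$. Denote by $\cN$ and $\cS$ the ranges of ${\sf n}$ and ${\sf s}$. The Fisher information of the optimal loop is
$$
\II(\vt)=\Ex\,\dot m_t^*\,\Sigma^{-1}\dot m_t ,
$$
calculated in the stationary regime of \eqref{loop} with $\xi\equiv0$.

\begin{lemma}
\label{L3}
For $\vt\in\Theta_+$ the kernel of $\II(\vt)$ is $\cS\oplus\cN$ and has dimension $n^2+nd$. In particular, the nonzero eigenvalues of $\II(\vt)$ are bounded away from zero on compact subsets of $\Theta_+$.
\end{lemma}

\noindent{\bf Proof.} When $\xi\equiv0$ we have $\dot z_t\,{\sf n}(D)=0$, so both spaces lie in the kernel. If ${\sf s}(S)+{\sf n}(D)=0$, then $Sz_t=0$, so $S=0$ because $Z>0$. Then $D=0$, since the $B$-component of ${\sf n}(D)$ is $DM^{1/2}$. This gives the dimension.

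Let $v=(v_F,v_B,v_L,v_C)$ be in the kernel and put $q_t=\dot z_tv$. Then
$$
q_{t+1}=Fq_t+v_Fz_t+v_Bu_t+v_Ly_t,\qquad Cq_t+v_Cz_t=0\quad\mbox{a.s.}
$$
The pair $(q_t,z_t)$ is a stationary Gaussian autoregression driven by $e_t$. Its support is a subspace invariant under the transition matrix, and this matrix sends $(q,0)$ to $(Fq,0)$. If $(q,0)$ is in the support, then $CF^jq=0$ for all $j$, so $q=0$. Hence $q_t=Sz_t$ for some matrix $S$.

Subtracting ${\sf s}(S)$ from $v$, we may assume that $q_t=0$. Subtracting a suitable ${\sf n}(D)$, we may also assume that $v_B=0$. Now $v_Cz_t=0$ and $v_Fz_t+v_Ly_t=0$. The covariance of $(z_t,y_t)$ is nonsingular, so $v=0$. The last assertion holds because $\II$ is continuous and of constant rank. \qed

Finally we approximate the design in \eqref{kappa} by moving averages. For a unit vector $f\in\RR^k$ let $\Omega_f$ correspond to the measure $|\sum_{j<k}f_je^{ij\omega}|^2{\rm d}\omega/2\pi$. By observability $\Omega_f>0$. Put $\kappa_k=\min_f\tr(W\Omega_f^{-1})$. We write $\mu_0$ for the uniform law on the circle and $\lambda_0>0$ for the least eigenvalue of $\Omega_{\mu_0}$.

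\begin{lemma}
\label{L4}
The continuous functions $\kappa_k$ decrease to $\kappa$ uniformly on compact subsets of $\Theta$. In particular, $\kappa$ is continuous.
\end{lemma}

\noindent{\bf Proof.} The function ${\rm Re}\,G^*G$ is even, so we may take $\mu$ symmetric. Let $\mu'$ be its convolution with the Fej\'er kernel of degree $k-1$, and let $\eps\in(0,1)$. For large $k$ we have $|\Omega_{\mu'}-\Omega_\mu|\le\eps\lambda_0$, uniformly in $\mu$ and on the compact set. So the matrix of the measure $(1-\eps)\mu'+\eps\mu_0$ is at least $(1-\eps)\Omega_\mu$. The density of this measure is an even nonnegative trigonometric polynomial. By the Fej\'er--Riesz theorem it corresponds to some $f\in\RR^k$. Thus $\kappa\le\kappa_k\le\kappa/(1-\eps)$. \qed

\section{Main result}

We first prove the lower bound in \eqref{main} and then construct a policy which attains it. After that we consider policies which do not depend on $T$.

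\subsection{Lower bound}

\begin{theorem}
\label{T1}
Let $\vt_0\in\Theta$ and $T^{1/4}\nu_T\to\infty$. Then
$$
\liminf_{T\to\infty}\ \inf_\pi\sup_{\vt\in\Theta,\,|\vt-\vt_0|\le\nu_T}\frac{\cR_T(\pi,\vt)}{\sqrt T}\ge2d\sqrt{\kappa(\vt_0)} .
$$
\end{theorem}

We prove a statement about several times at once, which will also give Theorem \ref{T3}. In this subsection unprimed quantities refer to $\vt_0$. Put $\eps=T^{-1/4}$ and $\vt_T(\alpha,\beta)=\vt_0^{\eps^2\alpha,\,\eps\beta}$.

\begin{lemma}
\label{L5}
Let $0<s_0<\dots<s_N\le1$ and $t_i=\lfloor s_iT\rfloor$. Suppose that policies $\pi_T$ and a number $r<\infty$ satisfy, along some sequence $T\to\infty$,
\begin{equation}
\label{hyp}
\limsup T^{-1/2}\,\cD_{t_i}\big(\pi_T,\vt_T(\alpha,\beta)\big)\le r\sqrt{s_i}\qquad\mbox{for all }i,\alpha,\beta .
\end{equation}
Then for every $\varrho>0$ there are numbers $a_i,g_i,v_i\ge0$ such that
\begin{equation}
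\label{budget}
a_i+s_i(g_i+v_i)\le r\sqrt{s_i},\qquad (a_i+\varrho)\,v_i\ge d^2\kappa,
\end{equation}
and, for all $\lambda>0$ and $i\ge1$,
\begin{equation}
\label{track}
(g_{i-1}+v_{i-1})-(g_i+v_i)\le\lambda g_i+\Big(1+\frac1\lambda\Big)\Big(\frac1{s_{i-1}}-\frac1{s_i}\Big)(a_i-a_{i-1}).
\end{equation}
\end{lemma}

The number $a_i$ is the cost of exploration up to time $t_i$, and $v_i$ is the remaining uncertainty. The number $g_i$ measures the distance between the average feedback used so far and the feedback which now seems best.

\medskip
\noindent{\bf Proof.} \emph{Step 1: the loss.} For $b\in\RR^{n\times d}$ introduce the observable quadratic functions
$$
\ell_i(b)=\sum_{t<t_i}|\zeta_t(b)|^2,\qquad \zeta_t(b)=\eps\xi_t+\eps^2b^*Pz_{t+1}.
$$
Fix $(\alpha,\beta)$, and let the true system be $\vt'=\vt_T(\alpha,\beta)$. Write $\|\cdot\|$ for the $\ell^2$ norm of a sequence over $t<t_N$, where $z$ stands for $(z_{t+1})$. Put $Y=\eps^2\|z\|+\eps\|\xi\|$, and define $Y'$ in the same way. By \eqref{hyp} and \eqref{loop}, $\Ex Y'^2=O(1)$. By Lemma \ref{L2},
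\begin{equation}
\label{approx}
\|z'-z\|\lesssim Y,\qquad \|\eps\xi'-\zeta(\beta)\|\lesssim\eps Y .
\end{equation}
The first bound gives $\eps^2\|z\|\le Y'+O(\eps^2Y)$. The second then gives $\eps\|\xi\|\lesssim Y'+\eps Y$. Hence $Y\lesssim Y'$ for large $T$, and $\Ex Y^2=O(1)$.

Let $z^\circ$ solve \eqref{loop} for $\vt'$ with $\xi'$ replaced by zero. Then $\eps^2\|z-z^\circ\|\lesssim\eps^2(Y+\|\xi'\|)\to0$ in probability. The law of large numbers for $z^\circ$ and \eqref{approx} now yield
\begin{equation}
\label{step1}
\limsup\Ex\,\ell_i(\beta)\le r\sqrt{s_i},\qquad
\frac1T\sum_{t<t_i}z_{t+1}z_{t+1}^*\stackrel{\Pb}{\longrightarrow}s_iZ .
\end{equation}

\emph{Step 2: a linear experiment.} Let $\Qb_{\alpha,\beta}$ be the law of $(y_t,u_t)_{t<t_N}$ when the same policy is used and
$$
y_t=Cz_t+C\sum_{j<t}F^{t-1-j}\left(\eps^2\alpha z_{j+1}+\eps\beta\xi_j\right)+e_t ,
$$
with i.i.d.\ $\cN(0,\Sigma)$ noise. By \eqref{dz}, the true law satisfies this equation with $F'$ in place of $F$ in the sum. Since $\sum_j|F'^j-F^j|=O(\eps)$, the Kullback--Leibler divergence of the true law from $\Qb_{\alpha,\beta}$ is $O(\eps^2\Ex Y^2)$. By Pinsker's inequality their total variation distance tends to zero.

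Give $\alpha$ and $\beta$ independent centred Gaussian entries, with variances $h^4$ and $h^2$ respectively. Let $\Qb$ be the joint law of the parameters and the data in the linear experiment. By \eqref{step1} and bounded convergence in $(\alpha,\beta)$, the quadratic part of $\ell_i(b)$ tends to $s_i|b|_W^2$ in $\Qb$-probability, and
\begin{equation}
\label{trunc}
\limsup\Ex_{\Qb}\min\{\ell_i(\beta),K\}\le r\sqrt{s_i}\qquad\mbox{for every }K>0.
\end{equation}

\emph{Step 3: the information.} The kernels of the policy do not depend on $(\alpha,\beta)$. Hence the posterior law under $\Qb$, given $(y_t,u_t)_{t<t_i}$, is Gaussian. Let $\bar\beta_i$ be the posterior mean of $\beta$, and let $V_i$ be the posterior mean of $|\beta-\bar\beta_i|_W^2$. The inverse of the posterior covariance of $\beta$ is the quadratic form
\begin{align*}
H_i(D)=\min_X\bigg\{&\sum_{t<t_i}\Big|\Sigma^{-1/2}C\sum_{j<t}F^{t-1-j}(\eps^2Xz_{j+1}+\eps D\xi_j)\Big|^2\\
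&+h^{-4}|X|^2+h^{-2}|D|^2\bigg\}.
\end{align*}
Take any $b$ and choose $X=Db^*P$. Then $\eps^2Xz_{j+1}+\eps D\xi_j=D\zeta_j(b)$, and the last two terms are at most $\tau(b)|D|^2$, where $\tau(b)=h^{-2}+h^{-4}|Pb|^2$.

Suppose that $D$ has the $l$-th column $x$ and all other columns zero. Let
$$
\mu_l({\rm d}\omega)=\Big|\sum_{t<t_i}\zeta_t^{(l)}(b)\,e^{-it\omega}\Big|^2\frac{{\rm d}\omega}{2\pi}+\frac{\tau(b)}{\lambda_0}\,\mu_0({\rm d}\omega),\qquad l=1,\dots,d,
$$
where $\zeta_t^{(l)}$ is the $l$-th coordinate. Parseval's identity gives $H_i(D)\le x^*\Omega_{\mu_l}x$.

A diagonal block of the inverse of a positive matrix is at least the inverse of the same block. So the posterior covariance of the $l$-th column of $\beta$ is at least $\Omega_{\mu_l}^{-1}$. By \eqref{kappa}, this column contributes to $V_i$ at least $\kappa$ divided by the mass of $\mu_l$. The $d$ masses add up to $\ell_i(b)+d\tau(b)/\lambda_0$. By the Cauchy--Schwarz inequality,
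\begin{equation}
\label{info}
V_i\left(\ell_i(b)+d\,\tau(b)/\lambda_0\right)\ge d^2\kappa\qquad\mbox{for all }b .
\end{equation}

\emph{Step 4: passage to the limit.} The variables $\beta$, $\bar\beta_i$, $V_i$ have bounded moments of all orders. The coefficients of the nonnegative quadratic functions $\ell_i$ are tight, because their quadratic parts are tight and, by \eqref{trunc}, so are their values at $\beta$. Take a joint weak limit of all these variables and keep the notation.

The relations \eqref{info} and $0\le\ell_{i-1}\le\ell_i$ define closed sets, so they hold in the limit. By uniform integrability we still have $\Ex V_i=\Ex|\beta-\bar\beta_i|_W^2$, and $\beta-\bar\beta_i$ is orthogonal to all bounded continuous functions of $(\ell_j,\bar\beta_j)_{j\le i}$. Hence it is orthogonal to all square integrable functions of these variables. By \eqref{trunc}, $\Ex\,\ell_i(\beta)\le r\sqrt{s_i}$.

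The limit function $\ell_i$ is nonnegative and has quadratic part $s_i|b|_W^2$. Therefore
$$
\ell_i(b)=\ell_i(\hat\beta_i)+s_i|b-\hat\beta_i|^2_W
$$
for a unique $\hat\beta_i$ with columns in the range of $W$. It follows that $\Ex|\hat\beta_i|^2\lesssim1+h^2$, with a constant independent of $h$. So $\Ex\,\tau(\hat\beta_i)=O(h^{-2})$, and we choose $h$ such that $d\,\Ex\,\tau(\hat\beta_i)/\lambda_0\le\varrho$ for all $i$. Put
$$
a_i=\Ex\,\ell_i(\hat\beta_i),\qquad g_i=\Ex|\bar\beta_i-\hat\beta_i|_W^2,\qquad v_i=\Ex V_i .
$$
By orthogonality $\Ex|\beta-\hat\beta_i|^2_W=g_i+v_i$, which gives the first inequality in \eqref{budget}. The second follows from \eqref{info} at $b=\hat\beta_i$ and Jensen's inequality.

Let $\Delta=\hat\beta_i-\hat\beta_{i-1}$. Minimizing the nonnegative function $\ell_i-\ell_{i-1}$ we find
$$
\ell_i(\hat\beta_i)-\ell_{i-1}(\hat\beta_{i-1})\ge\frac{s_{i-1}s_i}{s_i-s_{i-1}}\,|\Delta|_W^2 .
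$$
By orthogonality again,
$$
g_{i-1}+v_{i-1}=v_i+\Ex|\bar\beta_i-\hat\beta_i+\Delta|_W^2\le v_i+(1+\lambda)g_i+(1+\lambda^{-1})\,\Ex|\Delta|_W^2 .
$$
These two inequalities give \eqref{track}. \qed

\noindent{\bf Proof of Theorem \ref{T1}.} Suppose that along a subsequence some policies have maximal regret at most $(r'+o(1))\sqrt T$, with $r'<\infty$. Every $\vt_T(\alpha,\beta)$ eventually lies in the neighbourhood. Fix $s_0<1$. By Lemma \ref{L1}, with $T\to\infty$ and then $k\to\infty$, condition \eqref{hyp} holds with $N=0$ and $r\sqrt{s_0}=r'$. By \eqref{budget},
$$
r'\ge a_0+s_0v_0\ge2d\sqrt{\kappa s_0}-\varrho .
$$
It remains to let $\varrho\to0$ and $s_0\to1$. \qed

\subsection{One-step policy}

Fix a compact set $\cK\subset\Theta_+$, an integer $k$, and exponents satisfying \eqref{exps}. Put
$$
n_0=d(2n+1),\qquad T_0=\lceil T^\delta\rceil,\qquad n_1=\lceil T^\gamma\rceil,\qquad T_1=T_0+n_1 ,
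$$
and $\chi_t=(u_t,y_t)$. All minimizers below are chosen measurably.

The \emph{impulse test of height $h$} lasts $n_0$ steps. For each input coordinate in turn, we apply an impulse of height $h$ followed by $2n$ zero inputs. Let $\Upsilon(\vt)$ be the response to the test of height one, without noise and from the zero state. The test returns a point of $\cK$ whose $\Upsilon$ is nearest to the observed response divided by $h$.

The policy has three stages and a safety rule.

\begin{enumerate}
\item \emph{Learning.} Run the impulse test of height $\log T$, with result $\check\vt$. For $n_0\le t<T_0$ let $\xi_t(\check\vt)$ be independent $\cN(0,I)$ vectors. On this interval regress $y_t$ on $\chi_{t-1},\dots,\chi_{t-l}$ by least squares, with $l=\lceil\log^2T\rceil$. Denote the coefficients by $\hat H_0,\dots,\hat H_{l-1}$ and the residual covariance by $\hat\Sigma$. The preliminary estimator $\tilde\vt$ minimizes over $\cK$ the function
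$$
|\Sigma-\hat\Sigma|+\sum_{j<2n}\big|CF^j[B,L]-\hat H_j\big| .
$$

\item \emph{Probing.} Let $f$ attain $\kappa_k(\tilde\vt)$, and put $a=\sqrt{\kappa_k(\tilde\vt)}+1/k$. With new independent $\cN(0,I)$ vectors $\eta_t$, use
$$
\xi_t(\tilde\vt)=\Big(\frac{a\sqrt T}{n_1}\Big)^{1/2}\psi_t,\qquad \psi_t=\sum_{j<k}f_j\eta_{t-j},\qquad T_0\le t<T_1 .
$$

\item \emph{Control.} Calculate the one-step estimator
\begin{equation}
\label{onestep}
\vt^\star=\tilde\vt+\Big(\sum_t\dot m_t^*\tilde\Sigma^{-1}\dot m_t\Big)^{+}\sum_t\dot m_t^*\tilde\Sigma^{-1}\big(y_t-m_t(\tilde\vt)\big).
\end{equation}
The sums are over $T_0\le t<T_1$, the derivatives are taken at $\tilde\vt$, the sign $+$ denotes the Moore--Penrose inverse, and the component $\tilde\Sigma$ is kept. For $t\ge T_1$ use $\xi_t(\vt^\star)=0$.

\item \emph{Safety rule.} If $\vt^\star\notin\Theta$, or if the proposed input gives $|\chi_t|>T$, abandon the stages above. Run the impulse test of height $T^2$, and use the optimal controller of its result until the end.
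\end{enumerate}

\begin{theorem}
\label{T2}
This policy $\pi_T$ satisfies
\begin{equation}
\label{upper}
\limsup_{T\to\infty}\sup_{\vt\in\cK}\left(\frac{\cR_T(\pi_T,\vt)}{\sqrt T}-2d\sqrt{\kappa_k(\vt)}\right)\le\frac dk .
\end{equation}
Moreover:
\begin{enumerate}
\item There are policies $\pi_T^\star$, depending only on $n,Q,R$ and $T$, such that
$\cR_T(\pi^\star_T,\vt)\le(2d\sqrt{\kappa(\vt)}+o(1))\sqrt T$ uniformly on every compact subset of $\Theta_+$.
\item If a nonempty compact set $\cK\subset\Theta_+$ is the closure of its interior, then
$$
\lim_{T\to\infty}\ \inf_\pi\sup_{\vt\in\cK}\frac{\cR_T(\pi,\vt)}{\sqrt T}=2d\max_{\vt\in\cK}\sqrt{\kappa(\vt)} .
$$
In particular, \eqref{main} holds for all $\vt_0\in\Theta_+$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} We call an event \emph{negligible} if its probability decreases faster than any power of $T$, uniformly in $\vt\in\cK$ and $t\le T$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\{|X|>T^\eps Y\}$ is negligible for every $\eps>0$. The letter $c$ denotes positive constants which may change from line to line.

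We shall use the following fact. Let stationary processes be obtained from Gaussian white noise by filters with coefficients $O(\rho^j)$. Take their empirical covariances over $N\gtrsim T^\delta$ steps. Then
\begin{equation}
\label{conc}
\mbox{empirical covariance}-\mbox{true covariance}\prec N^{-1/2}.
\end{equation}
Indeed, the variance is $O(1/N)$ by Wick's formula, and each $L^q$ norm of a Gaussian polynomial of degree two is bounded by a constant times its $L^2$ norm. Transients of size $O_\prec(\rho^t)$ do not affect \eqref{conc}. We apply it conditionally on the preceding stages.

\emph{Step 1: stabilization.} Let the plant be $\vt$, and let $\xi_t(\vt')$ be an external signal. Then $(z_t(\vt),z_t(\vt'))$ obeys a linear recursion. We say that $\vt'$ \emph{stabilizes} $\vt$ if the matrix of this recursion is stable. This is an open condition on the pair. It holds for $\vt'=\vt$, where the matrix is similar to a block triangular one with diagonal blocks $UA$ and $F$. It depends on $\vt$ only through the sequence $(CA^jB)_{j\ge0}$, because the plant is observable and its uncontrollable modes are stable.

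For systems of order $n$, each column of this sequence is determined by its first $2n$ terms. By induction on the columns, $\Upsilon(\vt)$ determines the whole sequence. By compactness there is $\eps_0>0$ such that $\vt'$ stabilizes $\vt$, with uniform exponential bounds, whenever $\vt,\vt'\in\cK$ and $|\Upsilon(\vt)-\Upsilon(\vt')|\le\eps_0$.

The observed response to the test differs from $h\Upsilon(\vt)$ by $O(|z|+\max|e_t|)$, where $z$ is the initial state and the maximum is over the $n_0$ steps. So the first test fails with probability $O(e^{-c\log^2T})$, which is negligible.

Put $\bar e=\max_{t<T}|e_t|$. At the moment when the safety rule is applied, all the states $z_t(\vt')$, $\vt'\in\cK$, are $O(T)$. If $\bar e\le T$ and $T$ is large, the second test therefore succeeds, and afterwards $|\chi_t|=O(T^2)$. So on $\{\bar e\le T\}$ we always have $\sum_{t<T}|\xi_t(\vt)|^2=O(T^5)$. On $\{\bar e>T\}$ this sum is at most $e^{O(T)}\bar e^2$, and its expectation over this event is $o(1)$ by the Gaussian tail bound. Hence \emph{negligible events contribute $o(1)$ to $\cD_T$}.

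From now on we study the policy without the safety rule. We shall see that $\chi_t\prec1$ and that $\vt^\star\in\Theta$ outside a negligible event, so the rule is applied only on a negligible event.

\emph{Step 2: the preliminary estimator.} During learning the loop is stable, so $\chi_t\prec1$ and
\begin{equation}
\label{cost0}
\sum_{t<T_0}|\xi_t(\vt)|^2\prec T^\delta .
\end{equation}
The white noise $(e_t,\xi_t(\check\vt))$ is the image of $\chi$ under a uniformly stable filter. Thus the stationary spectral density of $\chi$ is bounded below, and so is the covariance of the regressors, uniformly in $l$. Moreover,
$$
y_t=\sum_{j<l}CF^j[B,L]\,\chi_{t-1-j}+e_t+O_\prec(\rho^l).
$$
By \eqref{conc}, the errors of $\hat H_j$ and $\hat\Sigma$ are $O_\prec(T^{-\delta/2})$. Hence $\Sigma$ and $CF^j[B,L]$, $j<2n$, differ from their values at $\tilde\vt$ by $O_\prec(T^{-\delta/2})$. We write $\approx$ for equality up to such an error.

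Let $\mathcal O$ and $\mathcal C$ be the $n$-block observability and controllability matrices of $(C,F,[B,L])$. Both have rank $n$, uniformly on $\cK$. For $\mathcal C$ this follows from $Z>0$, since $z_t$ always lies in its range. We have $\mathcal{OC}\approx\tilde{\mathcal O}\tilde{\mathcal C}$ and $\mathcal OF\mathcal C\approx\tilde{\mathcal O}\tilde F\tilde{\mathcal C}$. So $S=\tilde{\mathcal O}^+\mathcal O$ satisfies
$$
S\mathcal C\approx\tilde{\mathcal C},\qquad SF\mathcal C\approx\tilde FS\mathcal C,\qquad C\mathcal C\approx\tilde CS\mathcal C .
$$
It follows that $S^{\pm1}$ are bounded and that $(SFS^{-1},SB,SL,CS^{-1},\Sigma)\approx\tilde\vt$. We write the true system in this basis, which depends only on the learning data and changes neither $m_t$, $\xi_t$ nor $\kappa_k$. Thus
\begin{equation}
\label{prelim}
|\vt-\tilde\vt|\prec T^{-\delta/2}.
\end{equation}

\emph{Step 3: probing.} By \eqref{prelim}, $\tilde\vt$ stabilizes $\vt$, so $\chi_t\prec1$ for $t<T_1$. On a fixed neighbourhood of $\cK$, the functions $m_t,\xi_t$ and their first two derivatives are $O(\sum_{j\le t}\rho^{t-j}|\chi_j|)$. Hence $\xi_t(\vt)-\xi_t(\tilde\vt)$ and $e_t(\tilde\vt)-e_t$ are $O_\prec(T^{-\delta/2})$. Since $\gamma-\delta<1/2$, we obtain from \eqref{conc}
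\begin{equation}
\label{cost1}
\sum_{T_0\le t<T_1}|\xi_t(\vt)|^2=\sqrt T\left(da+O_\prec(T^{-c})\right).
\end{equation}
Let the superscript $\circ$ refer to the stationary optimal loop of $\tilde\vt$, driven by $e_t$ for $t\ge T_0$ and by an independent copy of this noise before $T_0$. As $\gamma>1/2$, we have $\xi_t(\tilde\vt)\prec T^{-c}$. So \eqref{loop}, written at $\tilde\vt$, gives
\begin{equation}
\label{ref}
|\chi_t-\chi_t^\circ|+|z_t(\tilde\vt)-z_t^\circ|\prec T^{-c}+\rho^{t-T_0}.
\end{equation}

\emph{Step 4: the one-step estimator.} Take the spaces $\cS$ and $\cN$ at $\tilde\vt$, and let $\cV=(\cS\oplus\cN)^\perp$. For $(D,v)\in\RR^{n\times d}\times\cV$ put
$$
\Lambda(D,v)=T^{-1/4}{\sf n}(D)+n_1^{-1/2}v,\qquad \varphi_t=\tilde\Sigma^{-1/2}\dot m_t\Lambda .
$$
By \eqref{der} and \eqref{ref}, the sequence $\varphi_t(D,v)$, $T_0\le t<T_1$, differs from
$$
n_1^{-1/2}\,\tilde\Sigma^{-1/2}\Big(\sqrt a\,\tilde C\sum_{j\ge0}\tilde F^jD\psi_{t-1-j}+\dot m_t^\circ v\Big)
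$$
by $O_\prec(T^{-c})\,|(D,v)|$ in the $\ell^2$ norm. Given the learning data, the two terms in the bracket are independent stationary processes. So \eqref{conc} and \eqref{prelim} give
\begin{equation}
\label{gram}
\sum_t\varphi_t^*\varphi_t=\JJ+O_\prec(T^{-c}),
\end{equation}
where $\JJ$ is the block diagonal form $a\tr(D^*\tilde\Omega_fD)+v^*\II(\tilde\vt)v$. Its eigenvalues are bounded away from zero and infinity, by Lemma \ref{L3} and because $a\ge1/k$.

Outside a negligible event, the matrix inverted in \eqref{onestep} therefore has kernel exactly $\cS$, and $\vt^\star-\tilde\vt$ is orthogonal to $\cS$. Leaving aside the component $\Sigma$, write
$$
\vt^\star-\vt={\sf s}(S^\star)+\Lambda(D^\star,v^\star).
$$
By Taylor's formula, $y_t-m_t(\tilde\vt)=\dot m_t(\vt-\tilde\vt)+e_t+O_\prec(T^{-\delta})$. The normal equations of \eqref{onestep} become
$$
\Big(\sum_t\varphi_t^*\varphi_t\Big)(D^\star,v^\star)=\sum_t\varphi_t^*\tilde\Sigma^{-1/2}e_t+O_\prec\big(n_1^{1/2}T^{-\delta}\big).
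$$
The remainder is $O_\prec(T^{-c})$ because $\gamma<2\delta$.

The $\varphi_t$ are predictable. Stop the martingale on the right just before the inequality $\sum_{j\le t}\varphi_j^*\varphi_j\le(1+1/\log T)\JJ$ fails, and replace it by zero if $|\Sigma-\tilde\Sigma|>1/\log T$. By \eqref{gram} and \eqref{prelim} this changes it only on a negligible event. Given the learning data, the resulting vector $\Xi$ is centred and sub-Gaussian, with covariance at most $(1+o(1))\JJ$. Thus
$$
(D^\star,v^\star)=\JJ^{-1}\Xi+O_\prec(T^{-c})\prec1 ,
$$
and the first component $\bar D$ of $\JJ^{-1}\Xi$ satisfies
\begin{equation}
\label{var}
\Ex\left(|\bar D|^2_{\tilde W}\,\big|\,\mbox{learning data}\right)\le(1+o(1))\,\frac da\tr\big(\tilde W\tilde\Omega_f^{-1}\big)=(1+o(1))\,\frac{d\kappa_k(\tilde\vt)}a .
\end{equation}
Finally, $\vt^\star-\tilde\vt$ is the orthogonal projection of $\vt-\tilde\vt+\Lambda(D^\star,v^\star)$ on $\cS^\perp$. Hence $|\vt^\star-\tilde\vt|\prec T^{-\delta/2}$.

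\emph{Step 5: control.} Outside a negligible event, $\vt^\star$ belongs to $\Theta$ and stabilizes $\vt$. So $\chi_t\prec1$ for all $t<T$. For $t\ge T_1$ we have $\xi_t(\vt^\star)=0$. Therefore $\xi_t(\tilde\vt)\prec T^{-\delta/2}$, and \eqref{ref} remains valid. Expanding $\xi_t(\vt)$ and $\xi_t(\vt^\star)$ at $\tilde\vt$, and recalling that $\dot\xi_t$ vanishes on $\cS$, we get
$$
\xi_t(\vt)=-\dot\xi_t\,\Lambda(D^\star,v^\star)+O_\prec(T^{-\delta}).
$$
Since $\delta>1/4$ and $\gamma>1/2$, relations \eqref{der} and \eqref{ref} give
$$
T^{1/4}\xi_t(\vt)=-\bar D^*\tilde Pz^\circ_{t+1}+O_\prec(T^{-c}).
$$
By \eqref{conc}, $T^{-1}\sum_{T_1\le t<T}z^\circ_{t+1}z^{\circ*}_{t+1}=\tilde Z+O_\prec(T^{-c})$. Consequently
\begin{equation}
\label{cost2}
\sum_{T_1\le t<T}|\xi_t(\vt)|^2=\sqrt T\left(|\bar D|^2_{\tilde W}+O_\prec(T^{-c})\right).
\end{equation}
We add \eqref{cost0}, \eqref{cost1} and \eqref{cost2}, and use \eqref{var} and Step 1. Uniformly on $\cK$,
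$$
T^{-1/2}\cD_T\le d\,\Ex\left(a+\kappa_k(\tilde\vt)/a\right)+o(1)\le2d\sqrt{\kappa_k(\vt)}+d/k+o(1).
$$
Together with Lemma \ref{L1} this proves \eqref{upper}.

Take compact sets $\cK_j$ whose interiors increase to $\Theta_+$. By Lemma \ref{L4} we can choose $k_j$ such that the policy for $(\cK_j,k_j)$ has regret at most $(2d\sqrt\kappa+1/j)\sqrt T$ on $\cK_j$ for all large $T$. Letting $j=j(T)\to\infty$ slowly enough gives the first assertion. The second follows from the first, from Theorem \ref{T1} at the interior points of $\cK$, and from the continuity of $\kappa$. \qed

\subsection{Unknown horizon}

The policy of Theorem \ref{T2} uses the value of $T$. This cannot be avoided: without it the factor $2$ must be replaced by at least $3/\sqrt2\approx2.12$.

\begin{theorem}
\label{T3}
Let the policy $\pi$ not depend on $T$. Then for all $\vt_0\in\Theta$ and $\nu>0$
$$
\limsup_{T\to\infty}\sup_{\vt\in\Theta,\,|\vt-\vt_0|\le\nu}\frac{\cR_T(\pi,\vt)}{\sqrt T}\ge\frac3{\sqrt2}\,d\sqrt{\kappa(\vt_0)} .
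$$
\end{theorem}

\noindent{\bf Proof.} Suppose that the left side $r$ is finite. By Lemma \ref{L1} at the horizons $t_i+k$, condition \eqref{hyp} holds for every grid. Take $s_i=(1-q)^{N-i}$ with small $q>0$, and put
$$
a_i'=a_i/\sqrt{s_i},\qquad g_i'=\sqrt{s_i}\,g_i,\qquad v_i'=\sqrt{s_i}\,v_i .
$$
By \eqref{budget}, $a_i'+g_i'+v_i'\le r$. Inequality \eqref{track} with $\lambda=5q/2$, multiplied by $\sqrt{s_i}$, reads
$$
\frac{g'_{i-1}+v'_{i-1}}{\sqrt{1-q}}-(g_i'+v_i')\le\frac{5q}2\,g_i'+\frac{2/5+q}{1-q}\left(a_i'-\sqrt{1-q}\;a_{i-1}'\right).
$$
Let $\bar a,\bar g,\bar v$ be the averages of the primed numbers over $1\le i\le N$. A shift of the index changes an average by at most $r/N$. Averaging and dividing by $q$ we obtain
$$
\tfrac12(\bar g+\bar v)\le\tfrac52\bar g+\tfrac15\bar a+O\big(q+1/(qN)\big).
$$
Up to the same error, this says that $\bar g\ge\bar v/4-\bar a/10$. Hence
$$
r\ge\bar a+\bar g+\bar v\ge\tfrac9{10}\bar a+\tfrac54\bar v-O\big(q+1/(qN)\big).
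$$
For every $i$, the second inequality in \eqref{budget} gives
$$
\tfrac9{10}\left(a_i'+\varrho/\sqrt{s_0}\right)+\tfrac54v_i'\ge2\sqrt{\tfrac98d^2\kappa}=\tfrac3{\sqrt2}\,d\sqrt\kappa .
$$
We let $\varrho\to0$, then $N\to\infty$, and then $q\to0$. \qed

\subsection{Example}

Let $n=d=p=1$ and $C=1$. Then \eqref{model} is the equation
$$
y_{t+1}=Ay_t+Bu_t+e_{t+1}-Fe_t,\qquad |F|<1,
$$
with $L=A-F$. Suppose that $B\ne0$ and $A\ne F$, so that $\vt\in\Theta_+$. We have
$$
U=\frac R{R+B^2P},\qquad Z=\frac{U^2(A-F)^2\Sigma}{1-U^2A^2},\qquad |G(\omega)|^2=\frac1{\Sigma\,|e^{i\omega}-F|^2}.
$$
The best measure $\mu$ is concentrated at $\omega=0$ if $F>0$ and at $\omega=\pi$ if $F<0$. By Theorem \ref{T2} the local minimax constant is
$$
2\sqrt\kappa=\frac{2\,\Sigma PU\,|A-F|\,(1-|F|)}{\sqrt{1-U^2A^2}} .
$$
It tends to zero as $R\to0$, in agreement with the logarithmic regret of minimum variance control.

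White probing noise corresponds to $\Omega_{\mu_0}=1/(\Sigma(1-F^2))$. Using $\mu_0$ in \eqref{kappa} multiplies the constant by $\sqrt{(1+|F|)/(1-|F|)}$, which is unbounded. So the optimization over the spectrum is needed even for a bound which is correct up to a universal factor.

\subsection{Discussions}

The model \eqref{lqg} is often studied with known noise covariances $\Sigma_w,\Sigma_{w'}>0$, so that only $(A,B,C)$ is unknown. This knowledge does not change the constant. Theorem \ref{T2} applies as it stands, and for the lower bounds it is enough to realize the family \eqref{family} in this smaller model.

Let $\Pi$ be the covariance of the prediction error, so that $\Sigma=C\Pi C^*+\Sigma_{w'}$ and $L=A\Pi C^*\Sigma^{-1}$. For $A'=EA$ put
$$
\Gamma=\Pi-A'\left(\Pi-\Pi C^*\Sigma^{-1}C\Pi\right)A'^*=\Sigma_w+O(|X|+|D|).
$$
For small $X$ and $D$ we have $\Gamma>0$. The system $(A',B',C)$ with noise covariances $\Gamma,\Sigma_{w'}$ has the same $\Pi$ and $\Sigma$, and its Kalman gain is $EL$. So its innovations form is $\vt^{X,D}$. The change of basis $\Sigma_w^{1/2}\Gamma^{-1/2}=I+O(|X|+|D|)$ restores the covariance $\Sigma_w$. Thus Theorems \ref{T1} and \ref{T3} and formula \eqref{main} hold in this model too.

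Some questions remain open. On the null set $\Theta\setminus\Theta_+$ we have only the lower bounds. There the optimal loop leaves a part of the state unexcited, the kernel of $\II(\vt)$ can be larger than in Lemma \ref{L3}, and the exact constant may be different. We have not found the best constant for policies which do not know the horizon. Finally, our results are asymptotic and assume Gaussian innovations and a known order. They give no bound on the horizon at which the leading term starts to dominate.

\end{document}
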